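# A converse to the Bardenet–Hardy correspondence: the zeros of a transform of white noise detect analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardenet and Hardy showed that transforms built from holomorphic dictionaries map white noise to Gaussian analytic functions (GAFs). We prove the converse among all smooth linear transforms: apart from one-point processes, the zeros are distributed as those of a GAF only if the transform is of their type. We also classify the smooth transforms whose zeros repel and those whose zeros are determinantal. Finally, we prove that the zeros of the spectrogram of white noise are hyperuniform if and only if the window is Gaussian.

## 1. Introduction

### 1.1 Setting

Let $\mathcal H$ be a separable complex Hilbert space with orthonormal basis $(f_k)$ and inner product linear in the first variable. White noise is the process $\xi(v)=\sum_k\xi_k\langle v,f_k\rangle$, where the $\xi_k$ are i.i.d. standard complex Gaussians.

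A *transform* on a domain $\Lambda\subset\mathbb C$ is a map $T:\Lambda\to\mathcal H$. The transform of white noise is
$$F(z)=\xi(T(z)),\qquad \mathbb E\,F(z)\overline{F(w)}=\langle T(z),T(w)\rangle .$$
We write $Z(F)$ for its zero set and $\rho_n$ for the joint intensities of $Z(F)$. "Smooth" means $C^\infty$. We call $T$ *regular* if it is smooth and zero-free and $\rho_1>0$ everywhere.

The template theorem of Bardenet and Hardy [BH] treats $T=\sum_k\Psi_kf_k$, with $\Psi_k$ holomorphic and $\sum(1+k^2)|\Psi_k|^2$ locally bounded. It identifies $F$ with the GAF $\sum\xi_k\Psi_k$, and it yields transforms producing the planar, hyperbolic and spherical GAFs (see also [BFC, AHKR]). The weight $1+k^2$ only serves to realise $\xi$ in a particular completion of $\mathcal H$, and we do not need it. Their paper ends by asking how much of the theory survives without analyticity.

### 1.2 Best previous results

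* **Rigidity.** Two GAFs with the same $\rho_1$ agree in law up to a deterministic factor (Calabi [Ca], Sodin [So]). Both fields must be analytic. The windows and wavelets that give analytic transforms are classified in [AB, HKPA]. Among short-time Fourier transforms (STFTs), $\rho_1$ is minimal exactly for Gaussian windows (Haimi, Koliander and Romero [HKR]).
* **Repulsion.** For Hermite windows of order $n\ge1$, $\rho_2$ has a positive limit on the diagonal (Bellourak, Meignen, Polisano and Nahon [BMPN]).
* **Determinantal structure.** The zeros of $\sum\xi_kz^k$ are determinantal (Peres and Virág [PV]). Abreu [Ab] proved that, up to a factor and a conformal change of variable, this is the only non-degenerate GAF whose zeros are determinantal with a Hermitian kernel.
* **Hyperuniformity.** The zeros of the planar GAF are hyperuniform [FH]. Feldheim, Haimi, Koliander and Romero [FHKR] proved hyperuniformity of the *signed* zero count for general windows. They disproved it for the ordinary count with the Hermite window $h_1$, and by symbolic computation for $h_2,\dots,h_5$. Their criterion must be checked window by window. Variance lower bounds for stationary fields, such as [Ga], do not apply because the STFT of white noise is not a stationary field.

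### 1.3 New results

The first theorem turns the result of [BH] into a characterisation. It also removes the analyticity of one of the two fields from Calabi–Sodin rigidity.

**Theorem 1.** *Let $\Psi=(\Psi_k):\Lambda\to\ell^2$ be holomorphic and zero-free, and suppose the functions $\Psi_k$ span a space of dimension at least $3$. Put $G=\sum\xi_k\Psi_k$. For any smooth transform $T$, the following are equivalent.*

*(a) $Z(F)$ and $Z(G)$ have the same law.*

*(b) They have the same first two factorial moment measures.*

*(c) $T=a\,U\Psi$ or $T=a\,U\overline\Psi$, where $a$ is smooth and zero-free and $U$ is a linear isometry into $\mathcal H$ from the closed span of the range of $\Psi$, respectively $\overline\Psi$.*

So the transforms of [BH] are the only smooth ones that produce the invariant zero processes, up to a factor, a conjugation and the choice of an orthonormal system.

The theorem is sharp in two ways. The first moment alone does not suffice: compose the planar GAF with a shear. Dimension $2$ must be excluded: by (2.2) below, the single zero of $\xi_0+\sqrt{2+|z|^2}\,(\xi_1\operatorname{Re}z+\xi_2\operatorname{Im}z)$ has the same law as that of $\xi_0+\xi_1z$.

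Say that the zeros *repel* if $\rho_2(z,w)\to0$ as $w\to z$, for every $z$.

**Theorem 2.** *The zeros of a regular transform repel if and only if one of the following holds.*

*(i) Near each point, $T=a\cdot S\circ\zeta$, where $a$ is a smooth scalar function, $\zeta$ is a smooth local complex coordinate and $S$ is holomorphic.*

*(ii) Every $T(z)$ is a complex multiple of a vector in the real span $E$ of three fixed $\mathbb C$-independent vectors.*

We call $Z(F)$ *determinantal* if its factorial moment measures have densities $\det[L(z_i,z_j)]$, where $L$ is of one of two kinds:

* a $C^1$ kernel, not necessarily Hermitian;
* a Gram kernel $\langle v(z),v(w)\rangle$, with $v$ a measurable map into a separable Hilbert space. This covers all positive locally trace-class operators.

**Theorem 3.** *The zeros of a regular transform are determinantal if and only if either there is almost surely at most one zero, or*
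$$\langle T(z),T(w)\rangle=\frac{a(z)\overline{a(w)}}{1-\varphi(z)\overline{\varphi(w)}},$$
*with $a$ smooth and zero-free and $\varphi$ a diffeomorphism of $\Lambda$ onto an open subset of the unit disc $\mathbb D$. For the "only if" part, the determinantal identities are needed only for $n\le3$.*

The case of holomorphic $T$ and Hermitian $L$ is Abreu's theorem. What is new is the removal of both assumptions.

For the last theorem, let $\mathcal K$ be a separable Hilbert space and $g\in L^2(\mathbb R;\mathcal K)$ a unit vector. Put
$$T(z)=\pi(z)g,\qquad \pi(x+i\omega)g(t)=e^{2\pi i\omega t}g(t-x).$$
For $\mathcal K=\mathbb C$, $Z(F)$ is the zero set of the spectrogram of white noise with window $g$. Call $g$ *Gaussian* if $g(t)=e^{-\alpha t^2+\beta t}v$ with $\alpha,\beta\in\mathbb C$, $\operatorname{Re}\alpha>0$ and $v\in\mathcal K$.

**Theorem 4.** *Assume $z\mapsto\pi(z)g$ is $C^2$, as it is for every Schwartz window. Let $n_R$ be the number of zeros in $\{|z|<R\}$. If $g$ is not Gaussian, then*
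$$\liminf_{R\to\infty}R^{-2}\operatorname{Var}n_R>0 .$$

For Gaussian $g$ all zeros have the same sign, so $\operatorname{Var}n_R=O(R)$ by [FHKR]. Thus **the zeros are hyperuniform if and only if the window is Gaussian**. By the Stone–von Neumann theorem, vector-valued windows cover all centred Gaussian Weyl–Heisenberg functions [HKR] with a $C^4$ twisted kernel. No symmetry or decay assumption is needed.

**Corollary 5.** *(a) For a nonzero Schwartz window, the zeros of the STFT of white noise repel if and only if the window is Gaussian. They are never determinantal.*

*(b) Let $0\ne\hat\psi\in L^2(\mathbb R_+)$, and assume that the wavelet transform $T(u+is)(\omega)=e^{-iu\omega}\hat\psi(s\omega)$, $s>0$, is smooth. Its zeros repel if and only if $\hat\psi(\omega)=C\omega^\beta e^{-\gamma\omega}$ with $\operatorname{Re}\beta>-\frac12$ and $\operatorname{Re}\gamma>0$. They are determinantal if and only if, in addition, $\operatorname{Re}\beta=0$.*

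## 2. Preliminaries

We write $\partial_1,\partial_2$ for the real partial derivatives and $\partial,\bar\partial$ for the Wirtinger derivatives. For a unit vector $e\in\mathbb C$, $\partial_e$ is the directional derivative and $e'=ie$. Exterior products carry the Gram-determinant inner product. The map induced by a zero-free $T$ into the projective space of $\mathcal H$ is denoted $[T]$.

### 2.1 The Kac–Rice formula

We use the following facts ([AW, Chapter 6], [AAL]). If $T$ is $C^2$ and zero-free, then $F$ has $C^1$ paths and almost surely no degenerate zeros. On the set of tuples for which $T(z_1),\dots,T(z_n)$ are independent, the $n$-th factorial moment measure has the continuous density
$$\rho_n=\frac{\mathbb E\big[\prod_i|J(z_i)|\ \big|\ F(z_1)=\dots=F(z_n)=0\big]}{\pi^n\|T(z_1)\wedge\dots\wedge T(z_n)\|^2},\qquad J=\operatorname{Im}\big(\overline{\partial_eF}\,\partial_{e'}F\big).\tag{2.1}$$

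Put $M_{jk}=\langle T\wedge\partial_jT,\,T\wedge\partial_kT\rangle/\|T\|^4$. This is the conditional covariance of $\nabla F$ given $F=0$, divided by $\operatorname{Var}F$. Then
$$\rho_1=\frac1{2\pi}W\big(\sqrt{\det\operatorname{Re}M},\ \operatorname{Im}M_{12}\big),\qquad W(x,y)=x+\frac{y^2}{x},\quad W(0,0)=0\tag{2.2}$$
(compare [HKR]). Indeed, given $F=0$, the variable $J/\|T\|^2$ has the law of $pE_1-qE_2$, with $E_1,E_2$ independent standard exponentials. Here $p,q\ge0$, $|p-q|=|\operatorname{Im}M_{12}|$ and $4pq=\det M$. So $(p+q)^2=\det\operatorname{Re}M$, and $\mathbb E|pE_1-qE_2|=(p^2+q^2)/(p+q)$ gives (2.2).

In particular, $\rho_1(z)>0$ exactly when $[T]$ is an immersion at $z$. On the cone $|y|\le x$, the function $W$ is Lipschitz and at most $2x$.

### 2.2 Holomorphic kernels

The facts in this subsection are standard. Let $K(z,w)$ be holomorphic in $z$ and antiholomorphic in $w$ on a disc; it need not be Hermitian. Put
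$$V=\prod_{i<j}(z_j-z_i),\qquad D_n(z_1,\dots,z_n)=\frac{\det[K(z_i,z_j)]}{|V|^2}.$$
Then $D_n$ is the restriction of a holomorphic function of $(z_i)$ and $(\bar z_j)$ that is symmetric in each group separately. Define
$$d_n(z)=D_n(z,\dots,z)=\det\Big[\frac{\partial^i\bar\partial^jK(z,z)}{i!\,j!}\Big]_{0\le i,j<n},\qquad d_0=1,\qquad r_n=\frac{d_{n+1}d_{n-1}}{d_n^2}.$$
Where $d_n\neq0$,
$$\partial\bar\partial\log d_n=n^2r_n,\qquad \partial_{z_i}\bar\partial_{z_j}\log D_n\big|_{(z,\dots,z)}=r_n\quad\text{for all }i,j.\tag{2.3}$$
The first formula is Jacobi's identity $\tau_n\partial\bar\partial\tau_n-\partial\tau_n\bar\partial\tau_n=\tau_{n+1}\tau_{n-1}$ for $\tau_n=\det[\partial^i\bar\partial^jK]_{0\le i,j<n}$, also known as the Toda equation. The second follows because the $n^2$ mixed derivatives are equal by symmetry and sum to $\partial\bar\partial\log d_n$.

Now let $K=\langle S(z),S(w)\rangle$ with $S$ holomorphic, and let $G=\xi(S)$. Then $d_n>0$ exactly when $S,\dots,S^{(n-1)}$ are independent. We use divided differences, as in [NS]. If $G$ vanishes at $z_1,\dots,z_n$, then
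$$G'(z_i)=G[z_1,\dots,z_n,z_i]\prod_{j\ne i}(z_i-z_j).$$
So (2.1) becomes
$$\frac{\rho_n}{|V|^2}=\frac{1}{\pi^nD_n}\,\mathbb E\Big[\prod_i|G[z_1,\dots,z_n,z_i]|^2\ \Big|\ G[z_1]=\dots=G[z_1,\dots,z_n]=0\Big].$$
This is smooth near $(z,\dots,z)$ when $d_n(z)>0$. At that point the $n$ variables in the product coincide and have conditional variance $d_{n+1}/d_n$. Hence the value there is $c_n=n!\,d_{n+1}^n/(\pi^nd_n^{n+1})$. With $c_0=1$, this reads
$$c_n/c_{n-1}=n\,r_n^n/\pi .\tag{2.4}$$

For $n=2$ we need the exact formula. Put $X=G[z,z,w]$ and $Y=G[z,w,w]$, and let $\Gamma$ be their conditional covariance matrix. Its diagonal entries are $D_3(z,z,w)/D_2$ and $D_3(z,w,w)/D_2$. Since $X-Y=(z-w)G[z,z,w,w]$, its determinant is $|z-w|^2D_4(z,z,w,w)/D_2$. Wick's formula $\mathbb E|XY|^2=2\Gamma_{11}\Gamma_{22}-\det\Gamma$ gives
$$\frac{\rho_2(z,w)}{|z-w|^2}=\frac{2D_3(z,z,w)D_3(z,w,w)-|z-w|^2D_4(z,z,w,w)D_2(z,w)}{\pi^2D_2(z,w)^3}.\tag{2.5}$$

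Finally, we use **Calabi rigidity** [Ca, So]. If $S$ and $\tilde S$ are zero-free holomorphic maps from a disc to Hilbert spaces and have the same $r_1$, then $S=h\,U\tilde S$. Here $h$ is holomorphic and zero-free, and $U$ is a linear isometry on the closed span of the range of $\tilde S$.

## 3. Proof of Theorem 2

**Lemma 6.** *Let $T$ be regular, and let $\Pi_e$ be the orthogonal projection onto $\{T(z),\partial_eT(z)\}^\perp$. As $r\downarrow0$, $\rho_2(z,z+re)$ converges, locally uniformly in $(z,e)$, to the continuous function*
$$\kappa(z,e)=\frac{\mathbb E\Big[\big(\operatorname{Im}\big[\overline{\xi(\Pi_e\partial_e^2T)}\,\xi(\Pi_e\partial_{e'}T)\big]\big)^2\Big]}{4\pi^2\|T\wedge\partial_eT\|^2}.$$
*If $T,\partial_1T,\partial_2T$ are dependent at $z$, then $\kappa(z,\cdot)=0$. Otherwise $\kappa(z,e)=0$ if and only if*
$$\partial_e^2T\in\mathbb C\,T+\mathbb C\,\partial_eT+\mathbb R\,\partial_{e'}T.\tag{3.1}$$

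*Proof.* Put $w=z+re$. Conditioning on $F(z)=F(w)=0$ replaces $\xi(v)$ by $\xi(\Pi v)$, where $\Pi$ projects onto $\{T(z),T(w)\}^\perp$. Since $[T]$ is an immersion, $\Pi\to\Pi_e$ in norm, and $\|T(z)\wedge T(w)\|\sim r\|T\wedge\partial_eT\|$. Taylor's formula at $z$ and at $w$ gives
$$\Pi\,\partial_eT(z)=-\tfrac r2\big(\Pi_e\partial_e^2T(z)+o(1)\big),\qquad \Pi\,\partial_eT(w)=\tfrac r2\big(\Pi_e\partial_e^2T(z)+o(1)\big).$$
All errors are locally uniform. Inserting these in (2.1) gives the limit.

For vectors $p,q$, we have $\operatorname{Im}[\overline{\xi(p)}\xi(q)]=0$ almost surely if and only if $q=0$ or $p\in\mathbb Rq$. Indeed, if $p,q$ are independent over $\mathbb C$ then $(\xi(p),\xi(q))$ has a density, and the dependent case is immediate. This proves the last two assertions. ∎

Let $\Omega$ be the open set where $T,\partial_1T,\partial_2T$ are independent over $\mathbb C$. Call the projective image of a space $E$ as in (ii) a *real plane*. It is a compact embedded copy of $\mathbb{RP}^2$, and none of its tangent planes is a complex line.

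Two real planes that share a nonempty relatively open set coincide. Indeed, that set contains four points in general position. Write them as $[v_1],[v_2],[v_3],[v_1+v_2+v_3]$ with $v_i\in E$. The four points determine $(v_1,v_2,v_3)$ up to one complex scalar.

**Sufficiency.** In case (i), $\Omega=\emptyset$, so $\kappa=0$. In case (ii), $[T]$ is a local diffeomorphism into a real plane. The real-linear map $\xi:E\to\mathbb C$ almost surely has a one-dimensional kernel, so $Z(F)$ is the preimage under $[T]$ of one random point. Hence $\rho_2=0$ near the diagonal.

**Necessity when $\Omega=\emptyset$.** Locally, divide $T$ by $\ell_0(T)$, for a continuous linear functional $\ell_0$ that does not vanish on $T$. Then $\partial_1T$ and $\partial_2T$ lie in $\ker\ell_0$, so they are dependent over $\mathbb C$. They are independent over $\mathbb R$, so $\partial_2T=\mu\,\partial_1T$ with $\mu\notin\mathbb R$.

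Choose a functional $\ell_1$ with $\ell_1(\partial_1T)\ne0$ and put $\zeta=\ell_1(T)$. Then $\partial_2\zeta=\mu\,\partial_1\zeta$. So $\zeta$ is a local coordinate and $dT=(\partial_1T/\partial_1\zeta)\,d\zeta$, which is (i).

These coordinates are all holomorphic for the complex structure pulled back by the immersion $[T]$. They therefore make $\Lambda$ a connected Riemann surface on which $[T]$ is holomorphic.

**Necessity when $\Omega\ne\emptyset$.** Now (3.1) holds on $\Omega$ for all $e$. By polarisation, on a small disc in $\Omega$,
$$\partial_i\partial_jT=\sum_k\Gamma_{ij}^k\,\partial_kT+P_{ij}T\tag{3.2}$$
with smooth complex coefficients. So the frame $(T,\partial_1T,\partial_2T)$ solves a linear ODE along every path, and its span is a fixed copy of $\mathbb C^3$.

Multiplying $T$ by a zero-free scalar function $a$ preserves (3.1) and multiplies $\det(T,\partial_1T,\partial_2T)$ by $a^3$. We may therefore assume that this determinant equals $1$. Differentiating it gives
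$$\Gamma_{11}^1+\Gamma_{12}^2=0,\qquad\Gamma_{12}^1+\Gamma_{22}^2=0.$$
Put $\gamma=\operatorname{Im}\Gamma$. Condition (3.1) says that the vector $\big(\sum_{i,j}\gamma_{ij}^ke_ie_j\big)_k$ is parallel to $e$ for every $e$. Equivalently,
$$\gamma_{11}^2=\gamma_{22}^1=0,\qquad\gamma_{11}^1=2\gamma_{12}^2,\qquad\gamma_{22}^2=2\gamma_{12}^1 .$$
The last two displays force $\gamma=0$.

Given $i,j$, let $k\ne i$ and compare the coefficients of $\partial_kT$ in $\partial_k(\partial_i\partial_jT)=\partial_i(\partial_k\partial_jT)$. We get
$$P_{ij}=\partial_i\Gamma_{kj}^k-\partial_k\Gamma_{ij}^k+\sum_l\big(\Gamma_{kj}^l\Gamma_{il}^k-\Gamma_{ij}^l\Gamma_{kl}^k\big)\in\mathbb R.$$
So (3.2) has real coefficients, and the frame stays in the real span of its value at one point. Thus $[T]$ maps the disc onto an open subset of a real plane.

It follows that $[T]$ maps a whole component $\Omega_0$ of $\Omega$ into a single real plane. Suppose $z\in\Lambda$ is a boundary point of $\Omega_0$. By continuity, $[T](z)$ lies in that plane and $d[T](z)$ takes values in its tangent plane. Since $d[T](z)$ is injective, its image is that tangent plane, which is not a complex line. So $z\in\Omega$, a contradiction. Hence $\Omega_0=\Lambda$, which is (ii). ∎

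## 4. Proof of Theorem 1

Under (c), $F$ has the law of $aG$ or $a\overline G$, which gives (a). Clearly (a) implies (b).

Assume (b). A zero of $T$ would be an atom of the first moment measure, so $T$ is zero-free. Let $\Lambda'$ be the set where $\Psi,\Psi',\Psi''$ are independent. Three independent functions $\Psi_k$ have a Wronskian that is not identically zero. So $\Lambda\setminus\Lambda'$ is discrete and $\Lambda'$ is connected.

By (b), continuity and (2.4), the zeros of $F$ satisfy, on $\Lambda'$,
$$\rho_1(z)>0,\qquad \lim_{r\downarrow0}r^{-2}\rho_2(z,z+re)=c_2(z)>0\quad\text{for every unit }e.\tag{4.1}$$
So Theorem 2 applies on $\Lambda'$. Case (ii) is impossible, because there $\rho_2$ vanishes near the diagonal. Hence locally $T=a\cdot S\circ\zeta$ with $S$ holomorphic.

Applying §2.2 to $S$ and changing variables, we see that the limit in (4.1) also has the form $C(z)|d\zeta(e)|^2$. So $|d\zeta(e)|$ does not depend on $e$, and $\zeta$ is holomorphic or antiholomorphic. By connectedness, $[T]$ is holomorphic on all of $\Lambda'$ or antiholomorphic on all of $\Lambda'$. Conjugating the coordinates of $T$ does not change the law of the zeros, so we may assume the first case.

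Since the first intensities agree, Calabi rigidity gives $[T]=[U\Psi]$ on a disc. By the identity theorem, the values of $\Psi$ on this disc have the same closed span as $\Psi(\Lambda)$, and $[T]=[U\Psi]$ on all of $\Lambda'$. By continuity this holds on $\Lambda$. So $T=a\,U\Psi$, where $a=\langle T,U\Psi\rangle/\|\Psi\|^2$ is smooth and zero-free. ∎

## 5. Proof of Theorem 3

A process with at most one point is determinantal with kernel $\sqrt{\rho_1(z)\rho_1(w)}$. In the other case, $Z(F)$ is the pull-back under $\varphi$ of the zeros of $\sum\xi_kz^k$, and these are determinantal with kernel $\pi^{-1}(1-z\bar w)^{-2}$ by [PV]. This proves sufficiency.

Now assume the determinantal identities for $n\le3$.

**Step 1: the zeros repel.** This is clear if $L$ is $C^1$. For a Gram kernel, $\|v\|^2=\rho_1$ almost everywhere, so $v$ is locally essentially bounded. Almost everywhere near the diagonal,
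$$\rho_2(z,w)=\|v(z)\wedge v(w)\|^2\le\rho_1(z)\|v(z)-v(w)\|^2.$$
At a Lebesgue point $z_0$ of $v$, the mean of $\rho_2$ over $B(z_0,r)^2$ therefore tends to $0$. By Lemma 6 it also tends to the mean of $\kappa(z_0,\cdot)$ over the circle. Since $\kappa$ is continuous and nonnegative, $\kappa\equiv0$.

We apply Theorem 2. In case (ii), $Z(F)$ is the preimage of one random point under a local diffeomorphism. The same is true in case (i) if $d_3\equiv0$ in some chart, because $[T]$ then takes values in a projective line. We return to these cases in Step 5.

Otherwise, we work in a holomorphic coordinate, renamed $z$, on a small disc where $d_3>0$. The change of coordinate multiplies $L$ by smooth factors and preserves both classes of kernels. On this disc $\rho_n/|V|^2$ is smooth for $n\le3$, and $c_1,c_2>0$.

**Step 2: we may assume that $L$ is $C^1$.** For a Gram kernel, consider the Hilbert–Schmidt operators $O(z)=v(z)\otimes v(z)^*$. Almost everywhere,
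$$\langle O(z),O(w)\rangle=|L(z,w)|^2=\rho_1(z)\rho_1(w)-\rho_2(z,w)=:P(z,w),$$
and $P$ is smooth.

Let $O_\delta$ be mollifications of $O$. For each multi-index $\alpha$, the products $\langle\partial^\alpha O_\delta(z),\partial^\alpha O_{\delta'}(z)\rangle$ converge locally uniformly to $(\partial_z^\alpha\partial_w^\alpha P)(z,z)$ as $\delta,\delta'\to0$. So $O_\delta$ converges in $C^\infty$, and $O$ has a smooth version. Its values are positive rank-one operators of norm $\rho_1$.

Shrink the disc and choose a vector $y$ with $\langle Oy,y\rangle>0$ on it. The smooth map $Oy/\langle Oy,y\rangle^{1/2}$ equals $v$ almost everywhere up to a unimodular factor, so it gives the same determinants. The determinantal identities now hold pointwise.

**Step 3: $L$ is holomorphic up to factors.** Shrink the disc so that $\Phi=\log L$ is defined. Put $Q_z(x,y)=L(x,y)-L(x,z)L(z,y)/L(z,z)$. Taking a Schur complement gives
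$$\rho_1(z)\,Q_z(x,w)\,Q_z(w,x)=\frac{\rho_2(z,x)\rho_2(z,w)}{\rho_1(z)}-\rho_3(z,x,w).$$
Let $d^{(1)},d^{(2)}$ be the differentials in the first and second arguments, and define real-linear forms
$$\alpha=d^{(1)}\Phi(z,w)-d^{(1)}\Phi(z,z),\qquad\beta=d^{(2)}\Phi(w,z)-d^{(2)}\Phi(z,z).$$
Set $x=z+re$, divide by $r^2$ and let $r\to0$. With $R_3=\rho_3/|V|^2$, we obtain
$$\rho_1(z)L(z,w)L(w,z)\,\alpha(e)\beta(e)=\frac{c_2(z)\rho_2(z,w)}{\rho_1(z)}-|z-w|^4R_3(z,z,w).$$
The right side does not depend on the unit vector $e$. On a small enough disc it is positive for $z\neq w$, because $\rho_2\asymp|z-w|^2$.

So $\alpha(e)\beta(e)$ is a nonzero multiple of $e\bar e$. Hence one of the two forms is a multiple of $e$ and the other is a multiple of $\bar e$. The set of pairs $z\ne w$ is connected, so the same alternative holds throughout. Transposing $L$ if necessary, we may assume that $\alpha$ is the multiple of $e$.

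Then $\bar\partial_z\Phi(z,w)$ is independent of $w$, and $\partial_w\Phi(z,w)$ is independent of $z$. So, for a fixed $z_0$, the kernel
$$\tilde K(z,w)=\frac{L(z,w)}{L(z,z_0)L(z_0,w)}$$
is holomorphic in $z$ and antiholomorphic in $w$. Mark the quantities of §2.2 for $\tilde K$ with a tilde. With the smooth zero-free function $m=\rho_1/\tilde d_1$, we have
$$\rho_n=|V|^2\,\tilde D_n\prod_im(z_i),\qquad n\le3.\tag{5.1}$$

**Step 4: constant curvature.** By (5.1), $c_n=m^n\tilde d_n$. So (2.4) gives
$$\tilde r_1=\frac{c_2}{c_1^2}=\frac{2r_2^2}{r_1},\qquad\tilde r_2=\frac{c_3c_1}{c_2^2}=\frac{3r_3^3}{2r_2^2}.$$
We evaluate $\partial_z\bar\partial_w\log(\rho_2/|z-w|^2)$ at $w=z$ in two ways, using (2.3). From (5.1) it equals $\tilde r_2$. From (2.5) it equals
$$2r_3+2r_3-3r_2+\tfrac12r_3 .$$
The four terms come from the two factors $D_3$, from $D_2^{-3}$, and from $1-|z-w|^2D_4D_2/(2D_3D_3)$. Hence $y=r_3/r_2\ge0$ satisfies
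$$0=y^3-3y+2=(y-1)^2(y+2),$$
so $r_3=r_2$.

Next, (2.3) gives
$$\partial\bar\partial\log r_1=4r_2-2r_1,\qquad\partial\bar\partial\log r_2=9r_3-8r_2+r_1,\qquad\partial\bar\partial\log\tilde r_1=4\tilde r_2-2\tilde r_1 .$$
Substituting $\tilde r_1$, $\tilde r_2$ and $r_3=r_2$, the third equation becomes $4r_1-2r_2=6r_2-4r_2^2/r_1$. This is $(r_1-r_2)^2=0$. Therefore
$$\partial\bar\partial\log r_1=2r_1.\tag{5.2}$$

By Liouville's theorem on this equation, locally $r_1=|\varphi'|^2/(1-|\varphi|^2)^2$ with $\varphi$ univalent into $\mathbb D$. This is also the $r_1$ of the map $(\varphi^k)_{k\ge0}$. By Calabi rigidity, locally $[T]=[\sum\varphi^ke_k]$ for an orthonormal sequence $(e_k)$.

Put $T_k=\langle T,e_k\rangle$. By the identity theorem on the Riemann surface $\Lambda$, the map $T$ lies in the closed span of $(e_k)$ and satisfies $T_{k+1}T_0=T_kT_1$ everywhere. The zeros of $T_0$ are discrete. Away from them, $\varphi=T_1/T_0$ is holomorphic, and $|\varphi|<1$ because $\|T\|<\infty$.

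So $\varphi$ extends holomorphically to $\Lambda$, with values in $\mathbb D$ by the maximum principle, and $T=T_0\sum\varphi^ke_k$ everywhere. Hence $T_0$ is zero-free, and $\varphi$ is a local diffeomorphism because $[T]$ is an immersion.

**Step 5: injectivity.** In every case $Z(F)=\varphi^{-1}(Z_0)$ for a local diffeomorphism $\varphi$. Here $Z_0$ is one random point of $\mathbb{RP}^2$ or $\mathbb{CP}^1$, or the Peres–Virág process.

If $\varphi$ were not injective, there would be a diffeomorphism $\tau$ between two disjoint open sets with $\varphi\circ\tau=\varphi$. Each zero $z$ in the first set would come with the zero $\tau(z)$. Since $\rho_1>0$, the second factorial moment measure would charge the graph of $\tau$, which is a null set. This contradicts the existence of a density. So $\varphi$ is injective, and the theorem follows. ∎

## 6. Proof of Theorem 4

The idea is to damp the noise in the direction $g$. A Cramér–Rao type inequality shows that hyperuniformity would force the expected total change in the number of zeros to vanish at every damping strength $\varepsilon$. We show that this change has a nonzero term of order $\varepsilon^{1/4}$.

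Throughout, $g$ is not Gaussian. We use the identity $T(z+w)=\chi(z,w)\pi(z)T(w)$, where $\chi$ is smooth and unimodular and $\chi(z,0)=1$. It shows that the matrix $M$ of §2.1 and the intensity $\rho:=\rho_1$ are constant.

### 6.1 Four facts about windows

**(F1)** *For $f,h\in L^2(\mathbb R;\mathcal K)$, the function $\langle\pi(z)h,f\rangle$ vanishes at infinity and has $L^2(\mathbb C)$ norm at most $\|f\|\|h\|$.*

For $\mathcal K=\mathbb C$ this is standard, by Moyal's identity [Fo]. In general, sum over components and use Cauchy–Schwarz.

**(F2)** *The vectors $T,\partial_1T,\partial_2T$ are independent.*

At $0$ they are multiples of $g,g',tg$. A linear relation must involve $g'$, because multiplication by $t$ has no eigenvector. Solving the resulting ODE shows that $g$ is Gaussian.

**(F3)** *For some $e$, $\partial_e^2T(0)\notin\operatorname{span}(g,g',tg)$.*

Otherwise this span would contain $t^2g$ and $tg'$. It would then be invariant under multiplication by $t$, and so contain an eigenvector.

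**(F4)** *For $z\neq0$ and every $e$, $g\wedge T(z)\wedge\partial_eT(z)\ne0$.*

Otherwise $\pi(z)^{-1}g=(\alpha+\beta\mathsf Y)g$, where $\mathsf Y$ is a nonzero real combination of $t$ and $-i\,d/dt$. A fractional Fourier transform conjugates $\mathsf Y$ to a multiple of $t$ and rotates $z$ [Fo]. After renaming constants, we obtain a nonzero $h\in L^2$ and $(x,\omega)\neq0$ with
$$e^{-2\pi i\omega t}h(t+x)=(\alpha+\beta t)h(t).$$
Each case is impossible:

* If $x=0$, then $e^{-2\pi i\omega t}=\alpha+\beta t$ on a set of positive measure, with $\omega\ne0$.
* If $x\ne0$ and $\beta=0$, then $|\alpha|=1$ and $\|h(t)\|$ is periodic.
* If $x\neq0$ and $\beta\ne0$, then $\|h(t+nx)\|\to\infty$ as $n\to\infty$ for almost every $t$ with $h(t)\ne0$. But $\sum_n\|h(t+nx)\|^2<\infty$ almost everywhere.

### 6.2 A variance bound

For $0<\varepsilon\le1$, put $\sigma=1/(1+\varepsilon)$ and
$$\eta_w=(1+1/\varepsilon)\,e^{-|F(w)|^2/\varepsilon}.$$
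Then $\mathbb E\eta_w=1$. Under the probability measure $\eta_0\mathbb P$, the noise is Gaussian with covariance $\langle v,v'\rangle-\sigma\langle v,g\rangle\langle g,v'\rangle$. Let $\rho^\varepsilon$ be the intensity of the zeros under this measure. Under $\eta_w\mathbb P$ the intensity is $\rho^\varepsilon(\cdot-w)$.

We show in §6.3 that $\rho^\varepsilon-\rho\in L^1(\mathbb C)$. Put
$$I(\varepsilon)=\int_{\mathbb C}(\rho^\varepsilon-\rho).$$
Let $B_R=\{|z|<R\}$ and $\Xi_R=\int_{B_R}\eta_w\,dw$. By Fubini and dominated convergence,
$$\operatorname{Cov}(n_R,\Xi_R)=\int(\rho^\varepsilon(z)-\rho)\,|B_R\cap(B_R+z)|\,dz=|B_R|\big(I(\varepsilon)+o(1)\big).$$
With $\theta=|\langle T(w),T(w')\rangle|$, a Gaussian integral gives
$$\operatorname{Cov}(\eta_w,\eta_{w'})=\frac{\sigma^2\theta^2}{1-\sigma^2\theta^2}\le\frac{\theta^2}{\varepsilon(2+\varepsilon)}.$$
By (F1), $\operatorname{Var}\Xi_R\le|B_R|/(\varepsilon(2+\varepsilon))$. Cauchy–Schwarz now yields
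$$\liminf_{R\to\infty}\frac{\operatorname{Var}n_R}{|B_R|}\ge\varepsilon(2+\varepsilon)\,I(\varepsilon)^2.\tag{6.1}$$
It therefore suffices to show that $I$ is not constant.

### 6.3 The damped intensity

The integral $I$ is unchanged by linear changes of coordinates. By (F2) we may therefore assume $\operatorname{Re}M=\mathrm{Id}$. Put $\lambda=\operatorname{Im}M_{12}$ and $b=1-\lambda^2=\det M$. Again by (F2), $b>0$.

Let $g_0=g$, and for $j=1,2$ let $g_j$ be the projection of $\partial_jT(0)$ onto $g^\perp$. The projection of $\partial_jT(z)$ onto $T(z)^\perp$ is then $\pi(z)g_j$. Put
$$k_j(z)=\langle\pi(z)g_j,g\rangle,\qquad u=\|g\wedge T\|^2=1-|k_0|^2,$$
$$N_{ij}=\langle g\wedge T\wedge\partial_iT,\ g\wedge T\wedge\partial_jT\rangle=uM_{ij}-k_i\bar k_j\qquad(i,j=1,2).$$
Let $A\le B$ be the eigenvalues of $\operatorname{Re}N$, and let $c=\operatorname{Im}N_{12}$. By (F4), $u>0$ and $A>0$ for $z\ne0$.

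Under $\eta_0\mathbb P$, $\operatorname{Var}F(z)=\sigma(\varepsilon+u)$. Gaussian regression shows that the conditional covariance of $\nabla F(z)$ given $F(z)=0$ is
$$M_{ij}-\frac{k_i\bar k_j}{\varepsilon+u}=\frac{\varepsilon M_{ij}+N_{ij}}{\varepsilon+u}.$$
So (2.2) gives $2\pi\rho^\varepsilon=(1+\varepsilon)f_\varepsilon$, where
$$f_\varepsilon=\frac{W(\Delta_\varepsilon,\ \lambda\varepsilon+c)}{(\varepsilon+u)^2},\qquad\Delta_\varepsilon=\sqrt{(\varepsilon+A)(\varepsilon+B)}.\tag{6.2}$$
This formula also defines $f_0$ for $z\ne0$. Since $\varepsilon M+N\ge0$, the arguments of $W$ lie in the cone $|y|\le x$.

**Away from the origin.** Fix $\delta>0$ and let $q(z)=(k_i\bar k_j)_{0\le i,j\le2}$. By (F1), $q$ is integrable and the set $\mathcal Q=\{q(z):|z|\ge\delta\}\cup\{0\}$ is compact. Both $u$ and $N$ are affine functions of $q$. On $\mathcal Q$, $u>0$ and $\operatorname{Re}N$ is positive definite.

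Hence $(1+\varepsilon)f_\varepsilon(z)=\mathcal F(\varepsilon,q(z))$, with $\mathcal F$ smooth near $[0,1]\times\mathcal Q$. Moreover $\mathcal F(\varepsilon,0)=1+\lambda^2=2\pi\rho$ for all $\varepsilon$. So $\mathcal F-2\pi\rho$ and $\partial_\varepsilon\mathcal F$ are both $O(|q|)$, uniformly in $\varepsilon$. This proves that $\rho^\varepsilon-\rho\in L^1$, and that
$$\int_{|z|\ge\delta}(\rho^\varepsilon-\rho)=\text{const}+O(\varepsilon).\tag{6.3}$$

### 6.4 Near the origin

Write $z=re$. Since $T$ is $C^2$, uniformly in $e$,
$$g=T(z)-r\,\partial_eT(z)+\tfrac12r^2\big(\partial_e^2T(0)+o(1)\big).$$
Put $X_e=\frac12T\wedge\partial_eT\wedge\partial_e^2T$ and $Y=T\wedge\partial_1T\wedge\partial_2T$, both evaluated at $0$. Then $\|Y\|^2=b$, and
$$g\wedge T\wedge\partial_eT=r^2(X_e+o(1)),\qquad g\wedge T\wedge\partial_{e'}T=r(Y+O(r)).$$
Computing $N$ in the basis $(e,e')$, we find
$$u=r^2+O(r^3),\quad B=br^2+O(r^3),\quad A=(a+o(1))r^4,\quad c=(\gamma+o(1))r^3,\tag{6.4}$$
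where $a=a(e)=\operatorname{dist}(X_e,\mathbb RY)^2$ and $\gamma=\gamma(e)=\operatorname{Im}\langle X_e,Y\rangle$. If $a=0$ then $\gamma=0$. By (F3) and continuity, $a(e)>0$ on an arc of directions.

Fix $\delta<1$ so small that $u\asymp r^2$ for $r\le\delta$. We compare $f_\varepsilon$ with $f_0+m_\varepsilon$, where
$$m_\varepsilon=\frac{W(\Delta_\varepsilon^*,\ \lambda\varepsilon)}{(\varepsilon+r^2)^2},\qquad\Delta_\varepsilon^*=\sqrt{\varepsilon(\varepsilon+br^2)}.$$
We have $m_\varepsilon(z)=\varepsilon^{-1}m_1(z/\sqrt\varepsilon)$ and $m_\varepsilon\le2\sqrt\varepsilon\,r^{-3}$. Hence
$$\int_{|z|<\delta}m_\varepsilon=\text{const}+O(\sqrt\varepsilon).\tag{6.5}$$

**Lemma 7.** *There is $C_0>0$ such that, as $\varepsilon\downarrow0$,*
$$\int_{|z|<\delta}(f_\varepsilon-f_0-m_\varepsilon)=-C_0\,\varepsilon^{1/4}+o(\varepsilon^{1/4}).$$

*Proof.* Substitute $r=\varepsilon^{1/4}s$ in polar coordinates. The integral becomes
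$$\varepsilon^{1/4}\int_{|e|=1}\int_0^\infty h_\varepsilon(s,e)\,ds\,de,\qquad h_\varepsilon=r\,(f_\varepsilon-f_0-m_\varepsilon)\,\mathbf 1_{r<\delta}.$$

*Pointwise limit.* Fix $s>0$ and $e$. By (6.2) and (6.4),
$$rf_\varepsilon\to\frac{\sqrt b\,\sqrt{1+as^4}}{s^2}+\frac{\gamma^2s^2}{\sqrt b\,\sqrt{1+as^4}},\qquad rm_\varepsilon\to\frac{\sqrt b}{s^2}.$$
If $a=0$, then $rf_0\le2r\sqrt{AB}/u^2\to0$, so $h_\varepsilon\to0$. If $a>0$, then $rf_0\to\sqrt{ab}+\gamma^2/\sqrt{ab}$, so
$$h_\varepsilon\to\sqrt b\;\frac{\sqrt{1+as^4}-1-\sqrt a\,s^2}{s^2}+\frac{\gamma^2}{\sqrt b}\Big(\frac{s^2}{\sqrt{1+as^4}}-\frac1{\sqrt a}\Big).$$
The first term is strictly negative and the second is nonpositive.

*Domination for $s\ge1$.* Here $\varepsilon\le r^4$, and
$$|\Delta_\varepsilon-\Delta_0|\le\sqrt{\varepsilon^2+\varepsilon(A+B)}\le C\sqrt\varepsilon\,r,\qquad|\lambda\varepsilon|\le\sqrt\varepsilon\,r.$$
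Also $W(\Delta_0,c)\le Cr^3$ and $|(\varepsilon+u)^{-2}-u^{-2}|\le C\varepsilon r^{-6}$. Since $W$ is Lipschitz, $|f_\varepsilon-f_0|\le C\sqrt\varepsilon\,r^{-3}$. Together with the bound on $m_\varepsilon$, this gives $|h_\varepsilon|\le C\sqrt\varepsilon\,r^{-2}=Cs^{-2}$.

*Domination for $s\le1$.* Put $\ell=\sqrt{\varepsilon+r^2}$. By (6.4),
$$|\Delta_\varepsilon-\Delta_\varepsilon^*|\le\sqrt A\,\sqrt{\varepsilon+B}+\sqrt\varepsilon\,\big|\sqrt{\varepsilon+B}-\sqrt{\varepsilon+br^2}\big|\le Cr^2\ell,$$
and $|c|\le Cr^2\ell$. Also $W(\Delta_\varepsilon^*,\lambda\varepsilon)\le2\ell^2$ and $|(\varepsilon+u)^{-2}-\ell^{-4}|\le Cr^3\ell^{-6}$. So $|f_\varepsilon-m_\varepsilon|\le Cr^2\ell^{-3}\le C/r$. Since $f_0\le C/r$ as well, $|h_\varepsilon|\le C$.

Thus $|h_\varepsilon|\le C\min(1,s^{-2})$, and dominated convergence applies. The limit is nonpositive everywhere and strictly negative for an arc of directions. ∎

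**End of the proof.** By (6.5) and Lemma 7, $\int_{|z|<\delta}f_\varepsilon$ stays bounded, so the factor $1+\varepsilon$ contributes only $O(\varepsilon)$. Combining (6.3), (6.5) and Lemma 7,
$$2\pi I(\varepsilon)=\text{const}-C_0\,\varepsilon^{1/4}+o(\varepsilon^{1/4}).$$
So $I(\varepsilon)\neq0$ for some $\varepsilon\in(0,1]$, and (6.1) proves Theorem 4. ∎

## 7. Proof of Corollary 5

In both parts the range of $T$ spans an infinite-dimensional space, so case (ii) of Theorem 2 cannot occur. Once $T$ is known to be regular, the proof of Theorem 2 shows that repulsion is equivalent to the dependence of $T,\partial_1T,\partial_2T$ at every point.

**(a)** A nonzero real combination of $t$ and $-i\,d/dt$ has no eigenvector, so $T$ is regular. The vectors $g,g',tg$ are dependent exactly when $g$ is Gaussian. In that case $[T]$ is holomorphic in a real-linear coordinate, and $r_1$ is a positive constant in that coordinate. This violates (5.2). The expected number of zeros is infinite, so the one-point case is also excluded. Since determinantal zeros repel, no window gives determinantal zeros.

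**(b)** Suppose $p\,i\omega\hat\psi+q\,\omega\hat\psi'=\mu\hat\psi$, with $p,q$ real and not both zero. Then $q\ne0$, and $|\hat\psi|$ is a multiple of a power of $\omega$. This is impossible in $L^2(\mathbb R_+)$, so $T$ is regular.

The functions $\hat\psi,\omega\hat\psi,\omega\hat\psi'$ are dependent over $\mathbb C$ exactly when $\hat\psi=C\omega^\beta e^{-\gamma\omega}$. Square integrability gives the stated ranges of $\beta$ and $\gamma$.

For such a wavelet put $\zeta=\gamma s+iu$ and $\nu=2\operatorname{Re}\beta+1$. Up to zero-free factors, the covariance at two points $\zeta_1,\zeta_2$ is $(\zeta_1+\bar\zeta_2)^{-\nu}$. So $r_1=\nu(\zeta+\bar\zeta)^{-2}$, the expected number of zeros is infinite, and $\partial\bar\partial\log r_1=2r_1/\nu$. By (5.2), determinantal zeros require $\nu=1$. When $\nu=1$, the Cayley map puts the covariance in the form of Theorem 3. ∎
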